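\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\def\bra{\langle}
\def\ket{\rangle}
\def\d{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\vk{{\bm k}}
\def\vq{{\bm q}}
\def\vx{{\bm x}}
\def\dk#1{\frac{d^{d}#1}{(2\pi)^{d}}}
\begin{document}
\title{Borel summation for the Kardar--Parisi--Zhang equation with scale-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A method for summing the perturbation series of the Kardar--Parisi--Zhang
equation with a limited band random force is proposed. It is proved that at
finite time, in infinite volume and in any dimension, the series for the Green
function and for all correlation functions are Borel summable and determine the
exact functions at every coupling. For the stationary state in $d\ge3$ all
orders are finite, the Borel transform has no singularities on the positive
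axis, and its truncated Laplace integrals approximate the exact functions to
every exponential order in the inverse coupling.
\end{abstract}

Randomly stirred fluids, growing interfaces and many other systems far from
equilibrium are described by a Langevin equation
$\d_t h=U[h]+\eta$ with a Gaussian random force $\eta$. A basic example is the
Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}
\begin{equation}
\d_t h-\nu\nabla^2h=\frac{\lambda}{2}(\nabla h)^2+\eta,\qquad
\bra\eta(t,\vx)\eta(t',\vx')\ket=\delta(t-t')R(\vx-\vx'),
\label{kpz}
\end{equation}
where $\vx\in\R^d$ and $\lambda,\nu>0$. Iterating the equation and averaging over
the force \cite{Wyld} turns an observable $F$ into a formal series
$\sum F_ng^n$ in $g=(\lambda/2\nu)^2$.

Altaisky \cite{Alt} proposed to specify the force by its wavelet coefficients,
with intensity $D(a,\vk)$ at the scale $a$. For a basic wavelet $\psi$ with
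admissibility constant $C_\psi$ this gives
\begin{equation}
R(\vx)=\int e^{i\vk\vx}\Delta(\vk)\dk{k},\qquad
\Delta(\vk)=C_\psi^{-1}\int\frac{da}{a}|\hat\psi(a\vk)|^2D(a,\vk).
\label{noise}
\end{equation}
He found that a force confined to one band of scales makes the one-loop Green
function finite for $d>2$, and argued that higher orders are controlled by a
small noise amplitude.

Finite coefficients, however, do not yet give a solution. The series may
diverge, and it is blind to terms such as $e^{-1/g}$. The usual way to exclude
such ambiguities is to prove Borel summability \cite{Sokal}: the Borel transform
$B$ continues analytically along the positive axis with at most exponential
growth, and for small $g$
\begin{equation}
F(g)=\frac1g\int_0^\infty e^{-s/g}B(s)\,ds,\qquad
B(s)=\sum_{n\ge0}\frac{F_n}{n!}s^n .
\label{borel}
\end{equation}

Much is known about \eqref{kpz} at weak coupling. Its renormalization group
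functions have been found to all orders as formal series \cite{Lassig,Wiese}.
For $d\ge3$ the weak coupling phase was established for lattice polymers in
\cite{IS,Bolt} and in the continuum in \cite{MSZ,DGRZ}. Magnen and Unterberger
\cite{MU} derived the large scale limit by a cluster expansion, with effective
coefficients that have asymptotic expansions in the coupling. These works do not
recover the solution from its power series, and we know of no such result for
\eqref{kpz} with the noise \eqref{noise}. The difficulty is that $h$ is a
quenched free energy. It is singular at the complex zeros of a random partition
function depending on infinitely many variables, and summation of quenched
series is delicate even in zero-dimensional models \cite{Bray,AMR}.

In this paper we prove \eqref{borel} at finite time for every noise with
$R(0)<\infty$, and a version of it, accurate to every exponential order, for the
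stationary state in $d\ge3$. These are statements (I) and (II) below. Borel
summable expansions were obtained earlier for integrands that are
{\em assumed} to be built from Fourier transforms of rapidly decreasing measures
\cite{Rezende,Harge}. We follow that idea. The new step is to {\em construct} a
representation of this kind, with complex frequencies, for the reciprocal of a
partition function, with bounds independent of the number of variables.

\medskip
Let $\mu$ be a probability measure on the unit ball of $\R^N$, and put
$Z_\mu(\xi)=\int e^{v\cdot\xi}\mu(dv)$. The dot product is extended to $\C^N$
bilinearly. We claim that {\em there is a complex measure $\varrho$ on $\C^N$
such that, for all $\xi\in\R^N$,}
\begin{equation}
\frac1{Z_\mu(\xi)}=\int e^{\zeta\cdot\xi}\varrho(d\zeta),\qquad
\int\exp\Bigl(\frac{|\re\zeta|^2}{32}+\frac{|\im\zeta|}{16}\Bigr)
|\varrho|(d\zeta)\le11 .
\label{rep}
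\end{equation}

To prove this, write $Z=Z_\mu$ and introduce for $a\in\R^N$ the tilted
probability measure $\mu_a(dv)=e^{v\cdot a}\mu(dv)/Z(a)$. On the circle $|w|=4$
put $\gamma(dw)=dw/[2\pi i\,w(1-w)]$. The total variation of $\gamma$ is at most
$1/3$, and $\int e^{wy}\gamma(dw)=1-e^y$ by residues. Hence, for every $a$,
\begin{equation}
\frac1{Z(\xi)}=\frac1{Z(a)}+\frac1{Z(\xi)}
\iint e^{wv\cdot(\xi-a)}\gamma(dw)\mu_a(dv),
\label{step}
\end{equation}
because the double integral equals $1-Z(\xi)/Z(a)$. We substitute \eqref{step}
into itself repeatedly, {\em moving the point $a$ at each step}. Set
$$
\zeta_n=\sum_{j=1}^nw_jv_j,\qquad b_n=\re\zeta_n,\qquad a_n=b_n/16,
$$
$$
d\varrho_n=\prod_{j=1}^n e^{-w_jv_j\cdot a_{j-1}}\,
\gamma(dw_j)\,\mu_{a_{j-1}}(dv_j),
$$
with $\zeta_0=0$ and $\varrho_0$ a unit mass. After $n$ substitutions,
\begin{equation}
\frac1{Z(\xi)}=\sum_{j<n}\int\frac{e^{\zeta_j\cdot\xi}}{Z(a_j)}\,d\varrho_j
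+\frac1{Z(\xi)}\int e^{\zeta_n\cdot\xi}d\varrho_n .
\label{iter}
\end{equation}
Since $\re(w_jv_j)=b_j-b_{j-1}$ has length at most $4$, the exponents telescope:
$$
\prod_{j=1}^n\bigl|e^{-w_jv_j\cdot a_{j-1}}\bigr|
=\exp\Bigl(\sum_{j=1}^n\frac{|b_j-b_{j-1}|^2}{32}-\frac{|b_n|^2}{32}\Bigr)
\le e^{n/2-|b_n|^2/32}.
$$
Therefore $\int e^{|b_n|^2/32}|d\varrho_n|\le(\sqrt e/3)^n$. The last term in
\eqref{iter} tends to zero, as
$|e^{\zeta_n\cdot\xi}|\le e^{|b_n|^2/32+8|\xi|^2}$. Define $\varrho$ as the sum
over $n$ of the images of $d\varrho_n/Z(a_n)$ under $\zeta_n$. We have
$1/Z(a_n)\le e^{|a_n|}\le e^{n/4}$ and $e^{|\im\zeta_n|/16}\le e^{n/4}$. The
second integral in \eqref{rep} is thus at most $\sum_n(e/3)^n<11$, which proves
the claim.

\medskip
The Gaussian average can now be taken explicitly. Let $X$ be a standard Gaussian
vector in $\R^N$ and $\Phi_\mu(g)=\bra1/Z_\mu(\sqrt gX)\ket$. By \eqref{rep} and
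Fubini's theorem, $\Phi_\mu(g)=\int e^{g\zeta\cdot\zeta/2}\varrho(d\zeta)$ for
$0<g<1/16$. The function $e^{g\zeta\cdot\zeta/2}$ satisfies \eqref{borel} with
the Bessel function $I_0(\sqrt{2s\,\zeta\cdot\zeta})$ as its Borel transform, so
we put
$$
B_\mu(s)=\int I_0\bigl(\sqrt{2s\,\zeta\cdot\zeta}\bigr)\varrho(d\zeta).
$$
If $z^2=u\cdot u$ with $u\in\C^N$, then
$2(\re z)^2=|z^2|+\re z^2\le2|\re u|^2$. Take $u=\kappa\zeta$ with
$\kappa^2=2s$, and use $|I_0(z)|\le e^{|\re z|}$. This gives
$$
\log|I_0|\le|\re\kappa||\re\zeta|+|\im\kappa||\im\zeta|
\le16|s|+\frac{|\re\zeta|^2}{32}+|\im\kappa||\im\zeta| .
$$
Here $(\im\kappa)^2=|s|-\re s$. Consequently $B_\mu$ is analytic inside a
parabola enclosing $[0,\infty)$, and
\begin{equation}
|B_\mu(s)|\le11\,e^{16|s|}\qquad\text{for}\quad|s|-\re s<1/256 .
\label{bmu}
\end{equation}
A second use of Fubini's theorem gives the Laplace formula \eqref{borel} for
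$\Phi_\mu$ and $B_\mu$ when $0<g<1/16$. This formula continues $\Phi_\mu$ to the
disc ${\cal D}=\{\re(1/g)>16\}$, with locally uniform bounds independent of
$\mu$ and $N$.

The independence of $\mu$ lets us leave the disc. Split a Gaussian vector of
variance $g_1+g$ into two independent ones and use
$Z_\mu(a+\xi)=Z_\mu(a)Z_{\mu_a}(\xi)$. Then
\begin{equation}
\Phi_\mu(g_1+g)=\bigl\bra\Phi_{\mu_a}(g)/Z_\mu(a)\bigr\ket,\qquad a=\sqrt{g_1}X .
\label{shift}
\end{equation}
Jensen's inequality gives
\begin{equation}
\bigl\bra Z_\mu(\sqrt{g_1}X)^{-p}\bigr\ket\le e^{p^2g_1/2},\qquad p>0,
\label{jensen}
\end{equation}
so the right side of \eqref{shift} is analytic in $g\in{\cal D}$ for each
$g_1\ge0$. These continuations agree on the real axis, and hence wherever the
discs overlap. Thus $\Phi_\mu$ is analytic in the half-strip
${\cal S}={\cal D}+[0,\infty)$, again with bounds independent of $\mu$ and $N$.

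\medskip
Let us apply this to the KPZ equation, with any even, nonnegative, integrable
$\Delta$. The interface is flat at time $-T$ and is observed at times in
$(-T,0]$. Let $H$ be the real Hilbert space of Gaussian variables linear in
$\eta$, with the covariance as scalar product. We write $X(v)$ for the random
variable corresponding to $v\in H$. A path $\omega$ defines a vector $v_\omega$
by
$$
X(v_\omega)=\int_{-T}^t\eta(\tau,\omega_\tau)\,d\tau,\qquad
v_\omega\cdot v_{\omega'}=\int_{-T}^tR(\omega_\tau-\omega'_\tau)\,d\tau ,
$$
so that $|v_\omega|^2\le R(0)T$. As usual, the solution of \eqref{kpz} is the one
given by the Cole--Hopf transformation and the Feynman--Kac formula
\cite{KPZ,BC}:
\begin{equation}
\frac{\lambda}{2\nu}h(t,\vx)=\log Z,\qquad
Z=\int e^{\sqrt gX(v)}\mu(dv).
\label{fk}
\end{equation}
Here $\mu$ is the law of $v_\omega$ for a Brownian path with generator
$\nu\nabla^2$, run backwards from $(t,\vx)$. Adding a deterministic source to
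$\eta$ and differentiating, we get the Green function
\begin{equation}
G(t,\vx;t',\vx')=\Bigl\bra\frac{\delta h(t,\vx)}{\delta\eta(t',\vx')}\Bigr\ket
=G_0(t-t',\vx-\vx')\,\bra Z'/Z\ket ,
\label{green}
\end{equation}
where $G_0$ is the heat kernel and $Z'$ is defined like $Z$, with the path
conditioned on $\omega_{t'}=\vx'$. The correlation functions, the Green function
and the higher moments of the response are therefore all covered by
\begin{equation}
F(g)=\bra\Psi\ket,\qquad \Psi=\Psi_1\cdots\Psi_m,
\label{obs}
\end{equation}
where each factor is of the form $\log Z$ or $Z'/Z$, taken at arbitrary points.

The derivatives of $\Psi$ in $\beta=\sqrt g$ are polynomials in quantities
$\log Z$, $1/Z$ and $\int X(v)^ne^{\beta X(v)}\mu(dv)$, whose moments are all
locally bounded in $\beta$. The Taylor coefficients at $\beta=0$ are the terms
produced by iterating \eqref{kpz}. So the perturbation series is the asymptotic
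series of $F$ as $g\to0^+$. Our first result is the following.

\medskip\noindent
(I) {\em Let $d\ge1$, $T<\infty$ and $r^2=4m^2R(0)T$. The Borel transform of the
perturbation series of \eqref{obs} is analytic for
$|s|-\re s<1/(256r^2)$, where it satisfies
$$
|B(s)|\le11\cdot2^m\,e^{16r^2|s|}.
$$
Its Borel sum \eqref{borel} equals the exact value $F(g)$ for
$0<g<1/(16r^2)$. The sum continues analytically to $r^{-2}{\cal S}$, and the
continuation equals $F(g)$ for every $g>0$.}
\medskip

For the proof, first replace each $v$ by its projection onto the span of the
first $N$ vectors of an orthonormal basis of $H$. Write $\mu-v$ for the translate
of $\mu$ by $-v$, and put $\mu^\theta=(1-\theta)\delta_0+\theta\mu$. Then
$$
\frac{Z_{\mu'}}{Z_\mu}=\int\frac{\mu'(dv)}{Z_{\mu-v}},\qquad
\log Z_\mu=\int_0^1\frac{Z_\mu-1}{Z_{\mu^\theta}}\,d\theta,\qquad
Z_\mu Z_{\mu'}=Z_{\mu*\mu'} .
$$
By the first two identities, each $\Psi_j$ is a signed mixture of reciprocal
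partition functions, with total weight at most $2$ and with measures supported in
the ball of radius $2\sqrt{R(0)T}$. By the third, $\Psi$ is such a mixture with
total weight at most $2^m$ and radius $r$. After the rescaling $g\to r^2g$,
\eqref{bmu} and \eqref{shift} give the stated bound, the Laplace formula and the
continuation, uniformly in $N$.

Now let $N\to\infty$. The partition functions converge in $L^1$, so $\Psi$
converges in probability. It is bounded in $L^2$ by \eqref{jensen}, and hence its
average converges to $F(g)$ for each $g>0$. By Montel's theorem, along a
subsequence the Borel transforms converge locally uniformly inside the parabola,
and the averages converge locally uniformly in $r^{-2}{\cal S}$. The Laplace
formula passes to the limit by dominated convergence. Finally, Watson's lemma
identifies the Taylor coefficients of the limit $B$ with $F_n/n!$. This proves
(I).

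In particular, the series fixes the solution at strong coupling as well. Map
$r^{-2}{\cal S}$ conformally onto the unit disc, sending $g=1/(32r^2)$ to the
origin. The Taylor series of the Borel sum in the new variable then converges to
$F(g)$ for all $g>0$.

\medskip
The bounds in (I) deteriorate as $T\to\infty$, so the stationary state needs a
separate argument. We fix the observation points and pass to the frame moving
with velocity $\lambda R(0)/4\nu$. This replaces the exponential in \eqref{fk} by
$e^{\sqrt gX(v)-g|v|^2/2}$ and leaves \eqref{green} unchanged. Denote the
observable \eqref{obs} in this frame by $F^T$.

\medskip\noindent
(II) {\em Let $d\ge3$, and let $\Delta$ be bounded and integrable. For small $g$
the limit $F^\infty(g)=\lim_{T\to\infty}F^T(g)$ exists. Each coefficient $F^T_n$
has a finite limit $F_n^\infty$, and $|F^\infty_n|\le C^{n+1}n!$. The Borel
transform $B^\infty$ of the limiting series continues analytically along the
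whole positive axis, and for every $A>0$
\begin{equation}
F^\infty(g)=\frac1g\int_0^Ae^{-s/g}B^\infty(s)\,ds+O(e^{-A/g}),\qquad g\to0^+ .
\label{stat}
\end{equation}}

The existence of the limit is a standard fact of weak disorder
\cite{Bolt,MSZ}. We include it because $R$ may change sign here. For the rest,
the plan is to treat finitely many modes of the noise exactly and to show that
the remaining ones produce no Borel singularities in a disc as large as we wish.
We use two Gaussian inequalities. The first is hypercontractivity \cite{Nelson}:
if $U_n$ belongs to the $n$-th Wiener chaos and $k\ge1$, then
\begin{equation}
\Bigl\|\sum_nU_n\Bigr\|_{L^{k+1}}^2\le\sum_nk^n\|U_n\|_{L^2}^2 .
\label{hyp}
\end{equation}
The second is concentration \cite{Borell}: a standard Gaussian vector lies at
distance greater than $u$ from a set of probability at least $1/2$ with
probability at most $e^{-u^2/2}$. Recall also that the $n$-th chaos component of
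$\int\varphi\,e^{\beta X(v)-\beta^2|v|^2/2}d\mu$ has squared norm
$|\beta|^{2n}\|\int\varphi\,v^{\otimes n}d\mu\|^2/n!$.

We begin with bounds uniform in $T$. Put $f_n^T=\int v^{\otimes n}\mu(dv)$ and
$$
J=\frac1{2\nu}\sup_{\vq}\int\frac{\Delta(\vk)}{|\vk+\vq|^2}\dk{k},\qquad
c=\frac1{4J}.
$$
The constant $J$ is finite since $d\ge3$. For unconditioned paths, we order the
$n$ times in $(v\cdot v')^n$ and integrate their differences over $(0,\infty)$:
$$
\|f^T_n\|^2=\iint(v\cdot v')^nd\mu\,d\mu
\le n!\int\prod_{j=1}^n\frac{\Delta(\vk_j)}{2\nu|\vk_j+\dots+\vk_n|^2}\dk{k_j}
\le n!\,J^n .
$$
For conditioned paths the interval $[t',t]$ adds at most $R(0)(t-t')$ to
$v\cdot v'$, and before $t'$ the paths are unconditioned. Thus all the measures
occurring in \eqref{obs}, of which there are at most $M=2m$, satisfy
\begin{equation}
\sum_{n\ge0}\frac{(2c)^n}{n!}\|f_n^T\|^2=\iint e^{2c\,v\cdot v'}d\mu\,d\mu\le S
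\label{S}
\end{equation}
with $S$ independent of $T$. Let $E_T$ be the orthogonal projection onto the
noise after time $-T$. As the noise is white in time,
$f_n^T=E_T^{\otimes n}f_n^{T'}$ for $T<T'$. Hence $f_n^T$ converges to some
$f_n$, with $f_n^T=E_T^{\otimes n}f_n$, and $Z$ converges in $L^2$ for
$g\le2c$.

Small values of $Z$ are controlled by Talagrand's convexity argument, used for
polymers in \cite{CH}. Project $v$ onto finitely many modes. For $g\le c$,
\eqref{S} gives
$$
\bra(Z-1)^2\ket\le\bra|\nabla_XZ|^2\ket
\le\sum_n\frac{ng^n}{n!}\|f_n\|^2\le\frac{gS}{2c}.
$$
So for $g\le c/(8S)$ the set where $Z\ge1/2$ and $|\nabla_XZ|\le1/2$ has
probability at least $1/2$. The function $\log Z$ is convex in $X$, and its
gradient on this set has length at most $1$. Concentration then shows that
$\log Z<-\log2-u$ has probability at most $e^{-u^2/2}$. This bound survives
the removal of the projection, and it bounds all negative moments of $Z$. By
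\eqref{hyp} and \eqref{S}, $\|Z\|_{L^{4m}}\le\sqrt S$ if $4mg\le2c$. Thus for
small $g$
\begin{equation}
\bra\Psi^2\ket\le C\quad\text{uniformly in $T$ and $g$},
\label{psi2}
\end{equation}
and $F^T(g)$ converges as $T\to\infty$.

\medskip
Next we separate the modes. Fix $A$, and set $L=\sqrt{8A}$ and
$\epsilon=e^{-4A/c}/(4M)$. Let $\Pi$ be an orthogonal projection of even rank
$2l$ whose range lies in that of some $E_{T_0}$. For $T\ge T_0$ put
$$
p=\Pi v,\qquad v^\perp=v-p,\qquad \xi=\sqrt g\,\Pi X,\qquad
z(\xi)=\int e^{\xi\cdot p}d\mu .
$$
Then $|p|\le\sigma=\sqrt{R(0)T_0}$. For real $\xi$, Jensen's inequality and the
Cauchy--Schwarz inequality with \eqref{S} give
$$
z(\xi)\ge e^{-|\xi|\|f_1\|},\qquad
\int e^{2\xi\cdot p}d\mu\le\sum_n\frac{(2|\xi|)^n}{n!}\|f_n\|
\le\sqrt S\,e^{|\xi|^2/c}.
$$
In the complex domain ${\cal U}=\{|\re\xi|<L+1,\ |\im\xi|<1/\sigma\}$ we have
$\re z(\xi)\ge z(\re\xi)/2$. Hence
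$\|e^{\xi\cdot p}/z(\xi)\|_{L^2(\mu)}\le\Lambda$ in ${\cal U}$, where
{\em $\Lambda$ does not depend on $\Pi$}. On the other hand,
$$
\delta=\sum_{n\ge1}\frac{(2c)^n}{n!}\bigl\|(1-\Pi)^{\otimes n}f_n\bigr\|^2
$$
tends to zero as $\Pi$ increases to the identity, by dominated convergence. We
fix $\Pi$ so that $\Lambda\delta^{1/4}\le\epsilon$ for each of our measures. From
now on constants may depend on $A$ and $\Pi$, but not on $T\ge T_0$.

Write $Z=z(\xi)(1+Y)$, where
$$
1+Y=\int\varphi\,e^{\beta X(v^\perp)-\beta^2|v^\perp|^2/2}d\mu,\qquad
\varphi=\frac{e^{\xi\cdot p-\beta^2|p|^2/2}}{z(\xi)} .
$$
For the moment we regard $\xi\in{\cal U}$ and $\beta\in\C$ as independent
parameters, and average only over the remaining modes, which we denote by
$\bra\cdot\ket_\perp$. Let $k\ge1$ and $|\beta|^2\le c/k$. Then
$\|\varphi\|_{L^2(\mu)}\le\Lambda e^{c\sigma^2/2k}$ and
$|\bra Y\ket_\perp|\le\Lambda(e^{c\sigma^2/2k}-1)$. With
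$Q=v^\perp\cdot v'^\perp$, inequality \eqref{hyp} gives
$$
\|Y-\bra Y\ket_\perp\|_{L^k}^2
\le\iint\varphi\,\overline{\varphi'}\,(e^{cQ}-1)\,d\mu\,d\mu
\le\|\varphi\|^2_{L^2(\mu)}\Bigl(\iint(e^{cQ}-1)^2d\mu\,d\mu\Bigr)^{1/2}.
$$
Every moment $\iint Q^n=\|(1-\Pi)^{\otimes n}f_n^T\|^2$ is nonnegative, so
$\iint e^{cQ}\ge1$. Since $\Pi$ commutes with $E_T$, it follows that
$\iint(e^{cQ}-1)^2\le\iint(e^{2cQ}-1)\le\delta$. Altogether
$\|Y\|_{L^k}\le\epsilon+C/k$. As
$(\epsilon+C/k)^k\le\epsilon^ke^{C/\epsilon}$, we obtain, with a new constant,
\begin{equation}
\bra|Y|^k\ket_\perp\le C\epsilon^k\qquad\text{for}\quad
\xi\in{\cal U},\quad|\beta|^2\le c/k .
\label{mom}
\end{equation}

Now expand the observable in the variables $Y_j$, one for each partition
function:
$$
\Psi=\sum_\alpha c_\alpha(\xi)Y^\alpha,\qquad |c_\alpha(\xi)|\le C\,2^{|\alpha|}.
$$
The coefficients are analytic in ${\cal U}$, and the bound is Cauchy's estimate
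on $|Y_j|\le1/2$. There are at most $M^k$ multi-indices with $|\alpha|=k$. The
moment $P_\alpha=\bra Y^\alpha\ket_\perp$ is even in $\beta$, so it is analytic
in $\xi$ and $g=\beta^2$. By \eqref{mom} and H\"older's inequality,
$|P_\alpha|\le C\epsilon^k$ for $|g|\le c/k$. Its Borel transform in $g$ is
therefore entire, reproduces $P_\alpha$ through \eqref{borel} for $0<g<c/k$, and
satisfies
\begin{equation}
|\hat P_\alpha(\xi,s)|\le C\epsilon^ke^{k|s|/c}.
\label{hatP}
\end{equation}
By the choice of $\epsilon$, the sum
$V(\xi,s)=\sum_\alpha c_\alpha(\xi)\hat P_\alpha(\xi,s)$ is analytic and bounded
for $\xi\in{\cal U}$ and $|s|<4A$. We claim that
\begin{equation}
F^T(g)=\int_{|\xi|\le L}\frac{e^{-|\xi|^2/2g}}{(2\pi g)^l}\,d\xi
\int_0^Ae^{-s/g}V(\xi,s)\,\frac{ds}{g}+O(e^{-A/g}).
\label{approx}
\end{equation}

There are three errors to estimate. First, the event $|\xi|>L$ has probability
at most $2^le^{-2A/g}$. By \eqref{psi2} it contributes $O(e^{-A/g})$.

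Second, on $|\xi|\le L$ we replace $\Psi$ by its Taylor polynomial $\Psi_*$ of
degree less than $K=\lfloor c/2g\rfloor$. Put $y=4M\max_j|Y_j|$. The terms of
degree $k$ sum to at most $C2^{-k}y^k$ in absolute value. If $y\le1$, this gives
$|\Psi-\Psi_*|\le Cy^K$, and if $y>1$, it gives $|\Psi_*|\le Cy^K$. Hence
$$
|\Psi-\Psi_*|\le Cy^K+|\Psi|\,{\bf 1}_{y>1}.
$$
By \eqref{mom}, $\bra y^K\ket_\perp\le Ce^{-4AK/c}=O(e^{-2A/g})$. Markov's
inequality and \eqref{psi2} show that this error is also $O(e^{-A/g})$.

Third, we compare $\bra\Psi_*\ket_\perp=\sum_{|\alpha|<K}c_\alpha P_\alpha$ with
the $s$-integral in \eqref{approx}. For $k<K$ we have $k/c\le1/2g$. By
\eqref{hatP}, cutting the Laplace integral of $\hat P_\alpha$ at $s=A$ then costs
at most $C\epsilon^ke^{kA/c}e^{-A/g}$. For $k\ge K$ the integral over $[0,A]$ is
at most $C\epsilon^ke^{kA/c}$. Since $2M\epsilon e^{A/c}=e^{-3A/c}/2$,
multiplication by $|c_\alpha|$ and summation give
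$O(e^{-A/g})+O(e^{-3AK/c})=O(e^{-A/g})$. This proves \eqref{approx}.

It remains to take the total action $u=|\xi|^2/2+s$ as the Borel variable, in the
manner of \cite{tH}. Let $\bar V(\rho,s)$ be the mean of
$V(\sqrt{2\rho}\,e,s)$ over unit vectors $e\in\R^{2l}$. This mean is even in
$\sqrt{2\rho}$, so it is analytic in $\rho$ near $[0,4A]$. Thus
$$
W(u)=u^l\int_0^1\frac{\theta^{l-1}}{(l-1)!}\,
\bar V\bigl(\theta u,(1-\theta)u\bigr)\,d\theta
$$
is analytic and bounded in a neighbourhood of $[0,A]$, uniformly in $T$, and
vanishes to order $l$ at the origin. We discard the region $u>A$ in
\eqref{approx} and integrate by parts $l$ times:
\begin{align*}
F^T(g)&=\frac1{g^{l+1}}\int_0^Ae^{-u/g}W(u)\,du+O(g^{-l-1}e^{-A/g})\\
&=\frac1g\int_0^Ae^{-u/g}W^{(l)}(u)\,du+O(g^{-l-1}e^{-A/g}).
\end{align*}
By Watson's lemma, $W^{(l)}$ is the Borel transform $B^T$ of the perturbation
series of $F^T$. The functions $B^T$ form a normal family near $[0,A]$. Any limit
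point as $T\to\infty$ satisfies the same relation with $F^\infty$, which fixes
its Taylor series. Hence $B^T$ converges to a function $B^\infty$ analytic near
$[0,A]$, and the claims about the coefficients follow from Cauchy's formula. The
number $A$ was arbitrary. Running the argument with $A+1$ and then cutting the
integral at $A$ removes the power of $g$ from the error and gives \eqref{stat}.
This proves (II).

\medskip
Consider now the single band force $D(a,\vk)=D_0\delta(a-a_0)$ with the Mexican
hat wavelet, as in \cite{Alt}. In this case
$$
\Delta(\vk)=D_0a_0^3k^4e^{-a_0^2k^2},\qquad
R(0)=\frac{S_d\,\Gamma(2+d/2)}{2(2\pi)^d}\,\frac{D_0}{a_0^{d+1}},
$$
where $S_d$ is the area of the unit sphere. By (I), the Borel integral gives the
exact Green function when $\lambda^2R(0)T<\nu^2/16$, and its analytic
continuation does so for all $\lambda$ and $T$. For $d\ge3$, (II) describes the
stationary Green function, with the dimensionless expansion parameter
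$gJ\propto\lambda^2D_0a_0^{1-d}/\nu^3$.

The first term of the stationary series calls for a correction to \cite{Alt}.
After the frequency integration, the one-loop formula of that paper reads
$G=G_0-\lambda^2G_0^2\Sigma$, where at zero frequency
$$
\Sigma(\vk)=\frac1{2\nu^2}\int\Delta(\vq)\,
\frac{(\vk\cdot\vq)\;\vq\cdot(\vk-\vq)}{q^2\,(q^2+|\vk-\vq|^2)}\dk{q}
=\frac{k^2}{4\nu^2}\int
\frac{\Delta(\vq)\;\vk\cdot\vq}{q^2\,(q^2+|\vk-\vq|^2)}\dk{q}.
$$
We used $2\vq\cdot(\vk-\vq)=k^2-q^2-|\vk-\vq|^2$ and dropped an odd integrand.
Thus $\Sigma=O(|\vk|^3)$, and the surface tension is not shifted at this order,
in line with \cite{Wiese}. The shift proportional to $d-2$ in \cite{Alt} appears
if the variation of $\Delta$ is neglected after the substitution
$\vq\to\vq+\vk/2$; compare \cite{MHKZ}.

\medskip
As for the scope of the method, the proof of (I) uses only that the force is
Gaussian and that its integrals along paths have bounded variance. It therefore
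also applies to forces correlated in time and to Gaussian polymers on a lattice.
At this level of generality the form of the result cannot be improved. For
$Z_\mu=\cosh\xi$ the coefficients of $\Phi_\mu$ grow factorially. If $\mu$ has
mass $1-\theta$ at the origin and the rest is spread equally over $N$ orthonormal
vectors, then $\Phi_\mu\to(1-\theta+\theta e^{g/2})^{-1}$ as $N\to\infty$. The
limit has poles on the lines $\im g=\pm2\pi$, so no uniform bound holds in the
half-plane $\re g>0$.

Two questions are left open. We have not shown that the integral \eqref{borel}
itself converges at large $g$, where (I) relies on analytic continuation. In the
stationary case we have no bound on the growth of $B^\infty$, so \eqref{stat}
excludes every correction of the form $e^{-A/g}$ but does not assert an exact
equality with $A=\infty$.

\end{document}
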